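\documentclass[aps,prd,preprint,nofootinbib]{revtex4-2}
\usepackage{amsmath,amssymb}
\newcommand{\tr}{\operatorname{tr}}
\begin{document}

\title{Smooth ``creation'' of open universes with a range of $\Omega$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We construct non-singular instantons for open inflation in theories whose extra dimensions form a stabilized torus. Any sufficiently short primitive cycle of the torus can close off in a bubble of ``nothing'', and the choice of cycle fixes the starting point of the inflaton. For a circle there is only one choice. For $n\ge2$ extra dimensions of size $A$, the number of instantons grows as $(HA)^{-n}$, and their values of the density parameter become dense in an interval as $HA\to0$. Existence is proved near a generic maximum of the potential, and also on shallow monotonic slopes. The initial field, the action and the distribution of $\Omega$ are found to leading order in the size of the bubble.
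\end{abstract}

\maketitle

The instantons of Hawking and Turok \cite{HT} lead to open inflation without a false vacuum. They form a family labeled by the initial value of the inflaton, so that they yield a range of values of the density parameter $\Omega$. They are also singular, and Vilenkin showed that the same singularity would make flat space decay without suppression \cite{alex}. It can be regulated by adding a membrane \cite{membrane}. Garriga \cite{ga} found a geometrical resolution instead: in five dimensions the singularity can be Witten's smooth bubble of ``nothing'' \cite{witten}.

This resolution has a drawback, which was pointed out in \cite{ga}. The circle closes without a conical defect only for a particular initial value of the field, and so the range of $\Omega$ is lost. Moreover, the explicit solution given there has an extra dimension which is not stabilized and an inflationary phase which never ends.

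Later work has dealt with stabilization. Blanco-Pillado, Ramadhan and Shlaer \cite{BRS} found numerically a smooth instanton in a six-dimensional flux model, with about 17 e-foldings for finely tuned couplings. Bubbles of nothing in a general radion potential were studied, numerically and through matched approximations, in \cite{DFG,DGL,BEHS}. The solutions of \cite{DGL,BEHS} include hybrids of a bubble with the Hawking--Moss sphere \cite{HM}, which are the closest precursors of ours. In all these models a given compactification selects isolated solutions, and this discreteness has been regarded as characteristic of smooth instantons \cite{BRS,BEHS}.

In this paper we show that the range of $\Omega$ is recovered once there are two or more extra dimensions. Filling in different cycles of a torus is a familiar operation, both for Einstein metrics \cite{anderson} and in sums over geometries \cite{farey,godet}. We apply it to the singular end of the instanton. The condition for smoothness then becomes the requirement that a certain vector $k$ should be a primitive point of a lattice. We prove that a solution exists for every small $k$, and that $\Omega$ varies continuously with $k$. When the torus is small compared with the Hubble radius, the lattice is fine and the smooth instantons sample the whole family.

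\section*{Bubbles on a torus}

Consider gravity in $D=4+n$ dimensions, coupled to any number of scalars $\chi$,
\begin{equation}
S_E=-\frac1{16\pi G_D}\int\sqrt{\tilde g}\,
\big[\tilde{\cal R}-(\partial\chi)^2-2U(h,\chi)\big]\,d^Dx ,
\label{action}
\end{equation}
with the $O(4)\times U(1)^n$ symmetric ansatz
\begin{equation}
d\tilde s^2=R^2(\eta)\big[d\eta^2+dS^{(3)}\big]+h_{ab}(\eta)\,dy^ady^b .
\label{metric}
\end{equation}
The coordinates $y$ are identified under $2\pi L$, where $L$ is a lattice in $\mathbb R^n$. A vector of $L$ is primitive if it is not a multiple $2,3,\dots$ of another one. A constant $U$ is the cosmological constant used in \cite{ga}. As in \cite{DGL,BEHS}, the dependence on $h$ represents the effects which stabilize the torus. We need two conditions, which say that $U$ is well behaved when a cycle shrinks.

(A) $U$ is analytic, uniformly as $h=E^TE$ degenerates. That is, on any bounded set of $(h,\chi)$, the functions $U(E^TZ^TZE,\chi+v)$ are holomorphic in $(Z,v)$, with a common bound, on a common complex neighborhood of $(1,0)$.

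(B) For each primitive $k\in L$, choose lattice coordinates with $k=\partial/\partial y^1$ and write $h=r^2(dy^1+B_jdy^j)^2+h_\perp$. Then $U$ is a smooth function of $(r^2,B,h_\perp,\chi)$ up to $r=0$.

Both hold for polynomials in $h$ whose coefficients are entire in $\chi$. A modular invariant example is given below.

The four-dimensional Einstein metric is $w(d\eta^2+dS^{(3)})$, with $w=R^2\sqrt{\det h}$. In terms of $X=(h,\chi)$ and $V=U/\sqrt{\det h}$, the action is
\begin{equation}
S_E=\frac1{8\pi G}\int\sqrt g\,\Big[-\frac{\cal R}2+\frac12|\partial X|^2+V
-\frac12\Box\ln\sqrt{\det h}\Big]d^4x ,
\label{action4}
\end{equation}
where $G=G_D/{\rm vol}(\mathbb R^n/2\pi L)$. A tangent vector to field space will be written as $\delta h=2E^TKE$, $\delta\chi=v$, with $K$ symmetric. Its norm is
\[
|\delta X|^2=\tr K^2+\tfrac12(\tr K)^2+v^2 .
\]
A frame $E$ which obeys $E'=KE$ is parallel along the trajectory. Let $P=(P_h,P_\chi)$ and $\mathsf g$ be the components of $wX'$ and of $\nabla V$ in such a frame. The field equations are then
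\begin{equation}
E'=\frac{P_h}{w}E,\qquad \chi'=\frac{P_\chi}{w},\qquad
P'=w^2\mathsf g,\qquad w''=4w-2w^2V ,
\label{eom}
\end{equation}
and they preserve the constraint
\begin{equation}
w'^2=4w^2+\tfrac23|P|^2-\tfrac43w^3V .
\label{constraint}
\end{equation}
The lattice does not appear in these equations.

Take any real vector $k\neq0$ and any point $\bar X=(\bar h,\bar\chi)$, and define
\begin{equation}
A_k^2=k^T\bar hk,\qquad \alpha=\alpha_k(\bar X)=A_k^2\sqrt{\det\bar h}.
\end{equation}
Use an orthonormal basis of $\mathbb R^n$ whose first vector $e$ is parallel to $k$, and take $\bar E$ upper triangular with $\bar E^T\bar E=\bar h$, so that $\bar Ek=A_ke$. Put $Q=ee^T$ and $T(\eta)=1+(\tanh\eta-1)Q$. For $U=0$ we have the solution
\begin{equation}
E=T\bar E,\qquad \chi=\bar\chi,\qquad
P=P_0\equiv(\alpha Q,0),\qquad w=w_0\equiv\frac\alpha2\sinh2\eta .
\label{witten}
\end{equation}
This is Witten's bubble on the cycle $k$, with $R=A_k\cosh\eta$. Since $\delta\ln\alpha=2e^TKe+\tr K$, its momentum is
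\begin{equation}
P_0=\tfrac12\nabla\alpha_k .
\label{charge}
\end{equation}

\section*{Small bubbles}

Let us show that a small bubble survives in the presence of the potential. Write $m=\alpha\sinh^2\eta$, and let $\bar X$ range over a compact set.

{\em There are constants $c$ and $C$ such that, for every small $k\ne0$, Eqs.~(\ref{eom}) and (\ref{constraint}) have a unique solution in the region $m\le c$ with $E=ZT\bar E$ and
\begin{equation}
|Z-1|+|\chi-\bar\chi|+|w/w_0-1|\le Cm,\qquad |P-P_0|\le Cw_0^2 .
\label{bounds}
\end{equation}
It is analytic in $\bar X$ and continuous in $k$. If $k$ is a primitive vector of $L$, the metric (\ref{metric}) is smooth at $\eta=0$.}

With $J=T(\eta)T(\eta')^{-1}$, the equations take the integral form
\begin{align}
w&=w_0-\int_0^\eta\sinh[2(\eta-\eta')]\,w^2V\,d\eta',&
P&=P_0+\int_0^\eta w^2\mathsf g\,d\eta',\label{int1}\\
Z&=1+\int_0^\eta J\Big(\frac{P_h}{w}-\frac{\alpha Q}{w_0}\Big)ZJ^{-1}d\eta',&
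\chi&=\bar\chi+\int_0^\eta\frac{P_\chi}{w}\,d\eta' .\label{int2}
\end{align}
Given $(Z,\chi,w)$, we compute a new $w$ and $P$ from (\ref{int1}), and use them in (\ref{int2}) to compute a new $Z$ and $\chi$. Suppose that the input is close enough to $(1,\bar\chi,w_0)$ for (A) to apply. Because $V=U/\det E$,
\[
|w^2V|+|w^2\mathsf g|\le C\,\frac{w_0^2}{\tanh\eta}=C\alpha^2\sinh\eta\cosh^3\eta .
\]
Here and below $C$ denotes various constants independent of $k$. Now
\[
(\partial_\eta^2-4)(w_0m)\ge6\alpha^2\sinh\eta\cosh^3\eta ,
\]
so (\ref{int1}) gives $|w-w_0|\le Cw_0m$ and $|P-P_0|\le Cw_0^2$. It follows that the bracket in (\ref{int2}) is bounded by $C(w_0+\alpha\tanh\eta)\le Cw_0$. Also $|J||J^{-1}|\le\tanh\eta/\tanh\eta'$, and
\[
\int_0^\eta\frac{\tanh\eta}{\tanh\eta'}\,w_0(\eta')\,d\eta'
=\alpha\tanh\eta\int_0^\eta\cosh^2\eta'\,d\eta'\le m .
\]
Thus, for small $c$, the output obeys (\ref{bounds}). If two inputs $(Z,\chi,w/w_0)$ differ by at most $\kappa m$, the same estimates apply to the difference, with an extra factor $\kappa m\le\kappa c$. The outputs then differ by at most $Cc\,\kappa m$. For small $c$ the map is a contraction in the supremum norm weighted by $1/m$, which proves existence and uniqueness. The constraint holds because at $\eta=0$ we have $w'=\alpha$ and $|P|^2=3\alpha^2/2$.

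Replacing $\bar E$ by $Z_0\bar E$, with $Z_0$ complex, upper triangular and near $1$, leaves $TZ_0T^{-1}$ near $1$. Hence the argument also applies to complex $\bar X$, and the solution is holomorphic on a neighborhood which does not depend on $k$.

To take the limit $k\to0$, set $\eta=t+\frac12\ln(4/\alpha)$. Then $w_0$ and $m$ tend to $e^{2t}$, while $T\to1$ and $P_0\to0$. At fixed $t$ the integrands are dominated by multiples of $e^{2t'}$. By the Arzel\`a--Ascoli theorem, any sequence of solutions has a subsequence which converges to a solution of the limiting integral equations. The same contraction shows that these have only one solution. It is the ordinary regular solution with $X=\bar X$ at a pole $w=0$, which we call the polar solution. Thus the bubble solution tends to the polar solution as $k\to0$. Its derivatives with respect to $\bar X$ converge too, since it is holomorphic and uniformly bounded. The same compactness argument gives continuity at $k\neq0$.

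Suppose now that $k$ is primitive. Extend the solution to $\eta<0$ by $E\to SE$, $P_h\to SP_hS$, $w\to-w$, where $S=1-2Q$ and $\sqrt{\det h}$ is read as $\det E$. This preserves the equations and makes $h$, $\chi$ and $R^2$ even. Put $Z=1+\eta\xi$. Factoring $Z$ into a rotation and an upper triangular matrix, we see that $r/\eta$, $B$ and $h_\perp$ are smooth functions of $(\eta,\xi)$. By (B), $U$ is then a smooth function of $(\eta,\xi,\chi)$. So are the frame components of $\nabla U$. Those proportional to $r^{-1}\partial U/\partial B$ cause no trouble, because they are bounded by (A), which forces $\partial U/\partial B$ to contain a factor $r^2$. Therefore $\eta V$ and $\eta\mathsf g$ are smooth functions of $(\eta,\xi,\chi)$.

Assume that $\xi$, $\chi$ and $w/\eta$ are of class $C^j$, as they are for $j=0$. The substitution $\eta'=x\eta$ in (\ref{int1}) shows that $(w-w_0)/\eta^3$ and $(P-P_0)/\eta^2$ are $C^j$. The bracket in (\ref{int2}) is then $\eta$ times a $C^j$ function. Each entry of $\xi$ is consequently a smooth multiple of $\eta^{-l}\int_0^\eta\eta'^{\,l}F\,d\eta'$, with $l\in\{0,1,2\}$ and $F\in C^j$, and such an expression is $C^{j+1}$. The other equations give $\chi\in C^{j+1}$ and $w\in C^{j+2}$. By induction, all fields are smooth. Finally, (\ref{bounds}) gives
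\[
R(0)=A_k,\qquad hk=O(\eta^2),\qquad k^Thk=A_k^2\eta^2+O(\eta^4).
\]
For even functions, these are the conditions for $(\eta,y^1)$ to be polar coordinates on a smooth disc.

\section*{Closing the instanton}

The other end of the instanton must be a regular pole, the center, where the field has some value $X_c$. We shall join the bubble solution to the polar solution with this value at their equators, $w'=0$.

We work near a critical point of the potential with $V=3H^2>0$. There the polar solution is a round sphere, $w=H^{-2}\sin^2\theta$, and its equator is a simple zero of $w'$. The values of $(X,P)$ at the equator therefore inherit the continuity, analyticity and convergence found above. Let $\mu=\nabla^2V/H^2$ be the Hessian at the critical point, and put $\nu^2=9/4-\mu$. The regular solution of $\varphi_{\theta\theta}+3\cot\theta\,\varphi_\theta=\mu\varphi$, and its integral, are the commuting matrices
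\[
\varphi={}_2F_1\big(\tfrac32+\nu,\tfrac32-\nu;2;\sin^2\tfrac\theta2\big),
\qquad I=\int_0^\theta\varphi\,\sin^3\theta\,d\theta ,
\]
with $\sin^3\theta\,\varphi_\theta=\mu I$. A subscript $e$ denotes the value at the equator. Near the antipode, $\varphi\sim4/[\Gamma(\frac32+\nu)\Gamma(\frac32-\nu)(\pi-\theta)^2]$. Evaluating the Wronskian of $\varphi(\theta)$ and $\varphi(\pi-\theta)$ there and at the equator, we obtain
\begin{equation}
\varphi_eI_e=\tfrac23f(\mu),\qquad
f(\mu)=\frac{6}{\mu\,\Gamma(\frac32+\nu)\Gamma(\frac32-\nu)} .
\label{f}
\end{equation}
The function $f$ is entire, with $f(0)=1$. Its zeros are at $\mu=-\ell(\ell+3)$, $\ell=1,2,\dots$

{\em Let $k\to0$, and let $\bar X$ and $X_c$ tend to the critical point. Suppose that the two solutions have the same $X$ at the equator, and let $\Delta$ be the sum of their momenta there, each directed away from its own end. Then
\begin{equation}
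2\varphi_e\Delta=\nabla\alpha_k+\frac{24}{V^2}f(\mu)\nabla V(X_c)
+o\big(\alpha+|\nabla V(X_c)|+|\Delta|\big).
\label{master}
\end{equation}
This also holds for $U=U_0+\lambda U_1$ with $\lambda\to0$, the critical point being one of the limiting potential.}

Along any trajectory, the pair $(P,\mathsf g)$ obeys the exact linear system
\begin{equation}
P'=w^2\mathsf g,\qquad \mathsf g'=(\nabla^2V)\,P/w .
\label{linear}
\end{equation}
On the bubble side, between $\eta=1$ and the equator, $X$ stays in a compact set and $w$ is comparable to $e^{2t}$. Let $\eta_1$ be the point where $m$ has a small fixed value, and let $p$ be the maximum of $|P|$ on $[1,\eta_1]$. Integrating the second equation backwards from $\eta_1$, and then the first one forwards, gives
\[
|\mathsf g|\le|\mathsf g(\eta_1)|+Cp/w,\qquad
|P-P(1)|\le C\big(|\mathsf g(\eta_1)|w^2+pw\big).
\]
Since $w$ is small here and $P(1)=P_0+O(\alpha^2)$, we get $p\le C(\alpha+|\mathsf g(\eta_1)|)$. The remaining interval up to the equator is bounded, and so are the coefficients of (\ref{linear}) on it. With $\delta=\alpha+|P_e|+|\mathsf g_e|$, we conclude that
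\begin{equation}
|\mathsf g|\le C\delta/w,\qquad |P-P_0|\le C(\alpha^2+\delta w)\qquad(\eta\ge1).
\label{neck}
\end{equation}

Divide $P$, $\mathsf g$ and $P_0$ by $\delta$ and pass to a convergent subsequence. The limit solves (\ref{linear}) on the round sphere,
\[
P_\theta=H^{-4}\sin^3\theta\;\mathsf g,\qquad
\mathsf g_\theta=H^4\mu P/\sin^3\theta .
\]
For this system $\varphi P-H^{-4}I\mathsf g$ is constant. As $\theta\to0$ we have $I=O(\theta^4)$, while (\ref{neck}) gives $\mathsf g=O(\theta^{-2})$ and $P\to P_0$. The constant is therefore $P_0$. Since every convergent subsequence has this property,
\begin{equation}
\varphi_eP_e-H^{-4}I_e\mathsf g_e=P_0+o(\delta).
\label{half}
\end{equation}
On the side of the center, (\ref{linear}) is a regular initial value problem with $P=0$ and $\mathsf g=\mathsf g_c\equiv\nabla V(X_c)$. Up to $o(|\mathsf g_c|)$, it gives $\mathsf g_e=\varphi_e\mathsf g_c$ and an outward momentum $H^{-4}I_e\mathsf g_c$. Hence $P_e=\Delta-H^{-4}I_e\mathsf g_c+o(|\mathsf g_c|)$. Substituting in (\ref{half}) and using (\ref{charge}) and (\ref{f}), we arrive at (\ref{master}).

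When $\Delta=0$, the two halves also have the same $w$ at the equator, because (\ref{constraint}) with $w'=0$ has only one root near $H^{-2}$. They then form a complete solution. For primitive $k$ this is a smooth instanton, of topology $S^5\times T^{n-1}$.

\section*{Open inflation from a hilltop}

{\em Let $X_*$ be a critical point with $V=3H^2>0$, and suppose that no eigenvalue of $\mu$ equals $-\ell(\ell+3)$ with $\ell=0,1,2,\dots$ There is a $k_0>0$ such that each $k$ with $0<|k|<k_0$ gives exactly one complete solution with $\bar X$ and $X_c$ near $X_*$. It depends continuously on $k$, and
\begin{equation}
X_c-X_*=-\frac{H^2}{16}\,\Gamma(\tfrac32+\nu)\Gamma(\tfrac32-\nu)\,\nabla\alpha_k+o(|k|^2).
\label{kick}
\end{equation}}

Indeed, we must solve for $(\bar X,X_c)$ the conditions that $X$ is continuous and $\Delta=0$. For $k=0$ they are solved by $(X_*,X_*)$, with Jacobian
\begin{equation}
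\begin{pmatrix}\varphi_e&-\varphi_e\\ H^{-2}\mu I_e&H^{-2}\mu I_e\end{pmatrix}.
\label{jac}
\end{equation}
This is invertible because $\mu f(\mu)$ is. The conditions and their first derivatives converge as $k\to0$, so the implicit function theorem gives a unique nearby solution, continuous in $k$. Setting $\Delta=0$ in (\ref{master}) shows that $\nabla V(X_c)=O(\alpha)$, and then (\ref{kick}) follows. The bubble acts as a point source at the antipode, and pushes the field off the top of the hill. Note that the barrier need not be sharp.

The action can also be evaluated. On shell, the first three terms in (\ref{action4}) add up to $-V$. The last is a total derivative, which contributes through $\tr P_h=\alpha$ at the bubble. Integrating the equation for $w$ in (\ref{eom}), we find
\begin{equation}
S_E=\frac\pi{8G}\Big[\alpha-2\int w^2V\,d\eta\Big]=-\frac\pi{2G}\int w\,d\eta .
\end{equation}
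The first term is the bubble contribution of \cite{ga}, one third of the Gibbons--Hawking term.

Here $\delta=O(\alpha)$, so (\ref{neck}) implies $V=V(X_c)+O(\alpha^2/w^2)$ on the bubble side for $\eta\geq1$. On the other side the error is $O(\alpha^2)$. Let us compare $\int w\,d\eta$ with its value $6/V(X_c)$ for a round sphere. Outside a fixed neighborhood of the bubble they differ by $O(\alpha^2)$. Inside it, and for $w\ge N\alpha$ with $N$ large, the constraint fixes $w'$ up to a relative error $O(\alpha^2/w^2)$, so they differ by $O(\alpha/N)$. For $w\le N\alpha$, Eq.~(\ref{witten}) gives $\alpha(\sqrt{1+4N^2}-1)/4$ where the sphere gives $N\alpha/2$, both up to $o(\alpha)$. Letting $\alpha\to0$ and then $N\to\infty$,
\begin{equation}
S_E=\frac\pi{8G}\Big[\alpha_k-\frac{24}{V(X_c)}+o(\alpha_k)\Big].
\label{weight}
\end{equation}

\section*{The range of $\Omega$}

The analytic continuation is the same as in \cite{HT,ga}. The interior of the light cone of the center is an open universe, with scale factor $b$ and proper time $t$, where
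\[
\frac{D\dot X}{dt}+3\frac{\dot b}b\dot X+\nabla V=0,\qquad
\dot b^2=1+\frac{b^2\rho}3,\qquad \rho=\tfrac12|\dot X|^2+V .
\]
At $t=0$ we have $b=0$, $X=X_c$ and $\dot X=0$. We compare different universes at a common density $\rho_1>0$, through
\begin{equation}
{\cal K}\equiv\frac{1-\Omega}\Omega=\frac3{b^2\rho_1}.
\end{equation}
Suppose that $\mu$ has a negative eigenvalue. We take $\rho_1<V(X_*)$ such that all flat universes which roll off $X_*$ fall below it. This is automatic for $\rho_1$ near $V(X_*)$, and in a realistic model $\rho_1$ can be the density at the end of inflation. We keep $U$ fixed and write $L=\epsilon L_0$, so that the size $A$ of the torus is proportional to $\epsilon$.

{\em Assume in addition that, for some $k$, the vector $\nabla\alpha_k$ has a component along a negative eigenvector of $\mu$. If $n\ge2$, there is a ${\cal K}_0>0$ such that the values of $\cal K$ on smooth instantons become dense in $(0,{\cal K}_0)$ as $\epsilon\to0$. If there is just one negative eigenvalue, with eigenvector $u$ and $\beta=\nu-3/2$, then
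\begin{equation}
{\cal K}=C_\pm\,|u\cdot\nabla\alpha_k|^{2/\beta}\,\big(1+o(1)\big)
\label{law}
\end{equation}
as $k\to0$ in any closed cone where $u\cdot\nabla\alpha_k\ne0$. The positive constants $C_\pm$ refer to the two sides of the hill.}

The map $h\mapsto h\sqrt{\det h}$ is a diffeomorphism. The assumption therefore says only that some unstable direction involves the metric of the torus.

With $\ln b$ as time, the variables $(X,\dot X,b^{-2})$ form an autonomous system. The point $(X_*,0,0)$ is a hyperbolic fixed point, with exponents $-2$ and $-3/2\pm\nu$. Its unstable manifold consists of the flat universes just mentioned, and the solution with $X_c=X_*$ lies on its stable manifold. Near the fixed point we use coordinates $(\mathsf y,\mathsf z)$ in which these manifolds are $\mathsf z=0$ and $\mathsf y=0$ respectively.

A small displacement of $X_c$ evolves as $\varphi(iHt)$. For a negative eigenvalue this function increases with $t$, so it contains the growing mode. For a positive one it decays. Hence, at a fixed late time, $\mathsf y$ is an invertible linear function of the unstable components of $X_c-X_*$, up to quadratic terms. By (\ref{kick}), $|\mathsf y|$ is comparable to $|k|^2$ for $k$ in a suitable cone. Such a trajectory stays near the fixed point for a time which diverges as $k\to0$. It then leaves close to the unstable manifold, and crosses $\rho=\rho_1$.

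Since $\rho$ is strictly decreasing, ${\cal K}(k)$ is continuous in the cone. It is positive and tends to zero with $k$, so it takes every value in some interval $(0,{\cal K}_0)$. The preimage of any subinterval contains a ball. For $n\ge2$, M\"obius inversion gives the classical count of the primitive vectors in a ball, or in any bounded region $\cal B$ whose boundary has zero volume,
\begin{equation}
\#\{k\in{\cal B}\ \hbox{primitive}\}\sim
\frac{{\rm vol}\,{\cal B}}{\zeta(n)\,\epsilon^n\,{\rm vol}(\mathbb R^n/L_0)}
\qquad(\epsilon\to0).
\label{count}
\end{equation}
This proves density. It also shows that the limiting distribution of $\cal K$ is the image of the uniform measure $d^nk$. For $n=1$ there are only two primitive vectors, $\pm k$, and we recover the single instanton of \cite{ga}.

With one unstable direction, $d\ln|\mathsf y|/d\ln b=\beta+O(|\mathsf y|+|\mathsf z|)$. The variable $\mathsf z$ decays exponentially forwards from the point of entry, and $\mathsf y$ decays exponentially backwards from the point of exit. By dominated convergence, the integral of the error term has a finite limit as $k\to0$. Thus $b$ at the exit is asymptotically proportional to $|\mathsf y_{\rm entry}|^{-1/\beta}$. The further expansion up to $\rho_1$ also has a finite limit, and (\ref{law}) follows.

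Under a constant rescaling of $U$, the bound $k_0$ scales as $H^{-1}$. By (\ref{count}), the number of smooth instantons then grows as $(HA)^{-n}$. Identifying $k$ with $-k$, or with its images under lattice symmetries of $X_*$, only changes this by a finite factor. If the quadratic form $u\cdot\nabla\alpha_k$ is definite, then (\ref{law}) and (\ref{count}) give
\begin{equation}
\#\{{\cal K}<x\}\propto(HA)^{-n}\,x^{n\beta/4},
\end{equation}
in the limit $\epsilon\to0$ followed by $x\to0$. The shortest cycle gives $(2/\beta)\ln(1/HA)+O(1)$ e-foldings, so that long inflation follows from the smallness of the torus.

\section*{Monotonic potentials}

Hawking and Turok did not need a maximum, and we can dispense with it too. Let $U=U_0+\lambda U_1$, where both terms obey (A) and (B). Suppose that $V_0$ has a valley of minima with $V_0=3H^2>0$. We take a compact analytic arc of it, with arc length $z$, on which the Hessian is positive definite in the normal directions. The small term $\lambda V_1$ drives slow roll along the valley.

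{\em Suppose that, for some direction $\hat k$, the ratio $\sigma(z)=-\partial_zV_1/\partial_z\alpha_{\hat k}$ is finite, positive and not constant on the arc. If $n\ge2$ and $\lambda>0$ is fixed and sufficiently small, the initial positions $z$ of smooth instantons become dense in the arc as $\epsilon\to0$.}

Write $X_c=(z,x)$, where $x$ is the normal displacement. The only zero mode of (\ref{jac}) is now along the valley. We can therefore solve for $\bar X$ and $x$ the continuity of $X$ and the vanishing of the normal components of $\Delta$. This leaves one equation, $\Phi(z,k)=0$, where $\Phi$ is the tangential component of $\Delta$. The function $\Phi$ is continuous in $k$ and analytic in $z$.

The tangential part of $\mathsf g_c$ is $\lambda\partial_zV_1+O(x^2+\lambda|x|)$, and $|x|\le C(|\mathsf g_c^\perp|+\lambda)$. The normal part of (\ref{master}) gives $|\mathsf g_c^\perp|\le C\alpha+o(|\mathsf g_c|+|\Phi|)$. Along the valley $\varphi_e=f=1$. Combining these facts with the tangential part of (\ref{master}), we find that $\mathsf g_c$ and $\Phi$ are $O(\alpha+\lambda)$, and that
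\begin{equation}
2\Phi=\partial_z\alpha_k+\frac{24\lambda}{V_0^2}\,\partial_zV_1+o(\alpha+\lambda),
\label{valley}
\end{equation}
uniformly in $z$. For $k=\sqrt{\lambda s}\,\hat k$, the leading term is $\lambda\,\partial_z\alpha_{\hat k}\,[s-24\sigma(z)/V_0^2]$.

Choose an interval of $s>0$ which contains all values of $24\sigma/V_0^2$ in its interior, and a thin closed tube around the corresponding segment of vectors $k$. For small $\lambda$, the function $\Phi$ has one sign on the whole arc at one end of the segment, and the opposite sign at the other end. Since $\sigma$ is not constant, $\Phi(\cdot,k)$ does not vanish identically for any $k$ in the tube. By analyticity, it does not vanish identically on any subinterval either.

Fix such a subinterval. The sets of $k$ for which $\Phi\ge0$ throughout it, and for which $\Phi\le0$ throughout it, are closed, disjoint and not empty. They cannot cover the tube, which is connected. Hence there is a ball of vectors $k$ for which $\Phi$ changes sign in the subinterval. By (\ref{count}) this ball contains primitive vectors when $\epsilon$ is small, which proves the claim. The action is again given by (\ref{weight}), since $\delta=O(\alpha)$.

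\section*{Two examples}

First, take $n=2$. Let $d=\det h$, let $\tau$ be the modular parameter of the torus, and let $j(\tau)$ be the modular $j$-function. For an entire function $W$ which is non-negative for real $\chi$, and $\gamma\neq0$, consider
\begin{equation}
U=\tfrac12W(\chi)\big(e^{-\gamma\chi}d+e^{\gamma\chi}\big)
+M^2\Big[(d-e^{2\gamma\chi})^2+\frac{|j-1|^2}{1+|j|^2}\Big].
\end{equation}
This is invariant under $GL(2,\mathbb Z)$. The last fraction tends to $1$ at the cusp as $\exp(-2\pi\,{\rm Im}\,\tau)$, and ${\rm Im}\,\tau\propto1/r$, so (B) holds. Condition (A) for this fraction need only be checked on a fundamental domain. There it follows from compactness, together with the fact that $|j|$ is large on a hyperbolic ball of fixed radius near the cusp.

The torus is stabilized at $d=e^{2\gamma\chi}$, $j=1$, and along this valley $V=W(\chi)$. At a critical point of $W$, the Hessian of $V$ is $W''d\chi^2$ plus a non-negative form whose kernel is the direction of the valley. A maximum with $0<-W''<4H^2$ therefore has exactly one negative eigenvalue, with $-4<\mu<0$. Its eigenvector changes $d$, because $\gamma\neq0$, but it does not change $\tau$. Thus $u\cdot\nabla\alpha_k$ is definite, and all the results for a hilltop apply. If $W\propto1+\cos(\chi/\chi_0)$ with $\chi_0\geq1$, the potential also has a Minkowski minimum where every scalar is massive. If instead $W=3H^2+\lambda W_1$, the result on slopes applies wherever $\gamma W_1'<0$, unless $W_1'\propto e^{2\gamma\chi}$.

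Second, the construction does not depend on putting in a potential by hand. Take Einstein gravity in ten dimensions with a cosmological constant, $\tilde{\cal R}_{AB}=2\tilde g_{AB}$, compactified on $(S^3/\mathbb Z_p)\times(S^3/\mathbb Z_p)$. This space is a $T^2$ bundle over $S^2\times S^2$, with $L=\mathbb Z^2/p$. Let $b_1,b_2$ be the scale factors of the two-spheres and $h$ the metric of the fiber, all equal to $1$ for unit three-spheres. Then
\begin{equation}
V=\frac{8-\sum_i\big(4b_i^{-2}-h_{ii}b_i^{-4}\big)}{b_1^2b_2^2\sqrt{\det h}} .
\end{equation}
In the six-dimensional Einstein frame this is a theory of the form (\ref{action}), with two scalars and with $U$ linear in the rescaled fiber metric. Smoothness of the fibers gives smoothness of the bundle.

The round point is critical, with $H^2=2/3$. The norm in field space is $\tr K^2+\frac12(\tr K)^2$, where $K$ now refers to all six internal directions. The Hessian is diagonalized by five modes:
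\begin{center}
\begin{tabular}{lccc}
\hline
mode&$V''$&$|\delta X|^2$&$\mu$\\
\hline
overall scale&$-96$&$24$&$-6$\\
relative scale of the two $S^3$&$-24$&$6$&$-6$\\
squashing of either $S^3$ at fixed volume&$48$&$6$&$12$\\
$h_{12}$&$8$&$2$&$6$\\
\hline
\end{tabular}
\end{center}
None of these is resonant. Also, $\alpha_k=b_1^2b_2^2\,k^Thk\sqrt{\det h}$ changes with the overall scale. Summing over $p$, we find that this one theory has infinitely many smooth instantons, with values of $\cal K$ which are dense in an interval. Other infinite families of warped Einstein metrics are known \cite{bohm}, and this model has no stable vacuum. It is included because it is local and generally covariant.

\section*{Conclusions}

We have shown that smooth instantons can produce a range of values of the density parameter. The restriction found in \cite{ga} comes from the fact that a circle has only one primitive cycle. On a torus the smooth solutions are labeled by primitive lattice vectors, and for $HA\to0$ they fill an interval of $\Omega$. The moduli can be stabilized, and the potential needs neither a false vacuum nor a sharp barrier.

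Some limitations should be kept in mind. For a given torus the family we have constructed is finite, and it becomes dense only in the limit. The results concern bubbles which are small compared with the Hubble radius, and we have not computed $k_0$ or ${\cal K}_0$. When a long cycle closes, the remaining torus is thin at the bubble, with a volume of order $A^n/A_k$. It must stay above the cutoff for the semiclassical description to apply. With fermions, only the cycles with antiperiodic spin structure can be filled in \cite{witten}.

Finally, counting solutions is not the same as assigning probabilities. Eq.~(\ref{weight}) gives the exponent, and with the Hartle--Hawking sign it favors the shortest cycles at a hilltop. We have not studied the negative modes or the prefactor. Nor do our results decide whether such instantons describe creation from nothing, as in \cite{HT,ga,BRS}, or decay to nothing, as argued in \cite{BD}.

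\end{document}
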